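\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fan}{\mathbf{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\diam}{diam}

\title{Expansive group actions, indecomposable continua and supramenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which countable groups act expansively on a dendroid. They are exactly the groups that are not supramenable, and one plane fan carries an expansive action of each of them. For supramenable groups, which include all abelian and nilpotent groups, we show that an expansive action on a continuum with finite first Betti number forces an indecomposable subcontinuum. This extends theorems of Kato and Mouron from $\Z$ to the largest possible class of groups. We also give an expansive $\Z^2$-action on a chainable continuum.
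\end{abstract}

\maketitle

\section{Introduction}

An action of a group $G$ on a compact metric space $(X,d)$ is \emph{expansive} if there is $c>0$ such that $\sup_{g\in G}d(gx,gy)>c$ whenever $x\neq y$. When $X$ is a continuum, the action must stretch every small subcontinuum to a definite size, and the stretched pieces must all fit in $X$. This restricts both the space and the group. The basic problem, stated in this generality in \cite[Question 1.1]{LSXX}, is to decide which groups act expansively on which spaces.

For $\Z$-actions, stretching tends to produce indecomposable continua, that is, continua which are not the union of two proper subcontinua. H.~Kato showed that there are no expansive homeomorphisms of Suslinian continua \cite{KatoSus} or of dendroids \cite{KatoDen}. He asked whether a continuum with an expansive, or continuum-wise expansive, homeomorphism must contain an indecomposable subcontinuum (see \cite[Problem 1.1]{KatoRIMS}). The answer is positive for graph-like continua \cite{KatoInd}, for plane continua \cite{KatoComp} and, by work of C.~Mouron, for finitely cyclic continua \cite{MouronCyc}. Related results for homeomorphisms of positive entropy appear in \cite{DK,Lipham}.

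Less is known for other groups. J.~Mai and E.~Shi ruled out expansive abelian actions on Peano continua with a free dendrite \cite{MaiShi}. B.~Liang, E.~Shi, Z.~Xie and H.~Xu ruled out expansive actions of groups of subexponential growth on Suslinian continua \cite{LSXX}. Some solvable groups act expansively on the interval, although no polycyclic group does (see \cite{SWXX}). These results do not decide whether $\Z^2$ acts expansively on a dendroid, since a dendroid may contain uncountably many disjoint arcs.

In this paper, we settle the problem for the class of dendroids and, more generally, for hereditarily decomposable continua with finite first Betti number. The dividing line is Rosenblatt's notion of supramenability \cite{Rosenblatt}: a group is \emph{supramenable} if none of its nonempty subsets is paradoxical. Abelian groups and groups of subexponential growth are supramenable. Non-amenable groups, and groups containing a free subsemigroup on two generators, are not.

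\subsection*{The groups that act expansively on dendroids}

Let $\mathbf{C}\subseteq[0,1]$ be the middle-thirds Cantor set, and consider the plane fan
\[
\Fan=\{(st,st^2)\mid t\in\mathbf{C},\ s\in[0,1]\}.
\]
It is a contractible dendroid, with vertex at the origin. We write $b_1(X)$ for the rank of the \v{C}ech cohomology group $\check H^1(X;\Z)$.

\begin{thmx}\label{thm:A}
For a countable group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is not supramenable.
\item $G$ acts expansively on the fan $\Fan$, and freely outside its vertex.
\item $G$ acts expansively on some nondegenerate dendroid.
\item $G$ acts continuum-wise expansively on some nondegenerate hereditarily decomposable continuum $X$ with $b_1(X)<\infty$.
\end{enumerate}
\end{thmx}

Thus no dendroid admits an expansive action of $\Z^d$, of a nilpotent group, or of a group of intermediate growth. A finitely generated elementary amenable group is virtually nilpotent or contains a free subsemigroup on two generators \cite{Chou}. Such a group therefore acts expansively on a dendroid if and only if it is not virtually nilpotent. In particular, polycyclic groups of exponential growth act expansively on $\Fan$, in contrast with the interval.

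\subsection*{Indecomposable subcontinua and their role}

The obstruction in Theorem~\ref{thm:A} comes from the first part of the next result.

\begin{thmx}\label{thm:B}
Let a countable supramenable group act continuum-wise expansively on a nondegenerate continuum $X$.
\begin{enumerate}
\item If $b_1(X)<\infty$, then $X$ contains an indecomposable subcontinuum.
\item In all cases, $X$ is not Suslinian.
\end{enumerate}
\end{thmx}

Graph-like and finitely cyclic continua have finite first Betti number. So (1) extends the theorems of \cite{KatoInd,MouronCyc} to all supramenable groups, and by Theorem~\ref{thm:A} it holds for no other countable group. Part (2) extends the theorem of \cite{LSXX}. We do not remove the hypothesis $b_1(X)<\infty$ from (1). Without it, Kato's question remains open, even for $G=\Z$.

For $\Z$-actions more is true: there is no expansive homeomorphism of a chainable continuum \cite{KatoCh}, or of any tree-like continuum \cite{MouronTree}, whether or not it is hereditarily decomposable. This stronger statement already fails in rank two.

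\begin{thmx}\label{thm:C}
There is an expansive $\Z^2$-action on a nondegenerate chainable continuum.
\end{thmx}

Hence hereditary decomposability cannot be dropped from Theorem~\ref{thm:A}(4), even for tree-like continua.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the facts we need on continua and expresses supramenability in terms of binary trees. In Section~\ref{sec:supra} we prove Theorem~\ref{thm:B}: repeatedly splitting and stretching a continuum gives a binary tree in the group, and supramenability forces many of the pieces to be stretched by the same element. In Section~\ref{sec:fan} we reverse this process, building an action from an embedded tree, and we complete the proof of Theorem~\ref{thm:A}. Theorem~\ref{thm:C} is proved in Section~\ref{sec:chain}.

\section{Preliminaries and Background}\label{sec:prelim}

Throughout, groups are countable and act by homeomorphisms, and $\N=\{0,1,\dots\}$.

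\subsection{Continua and their hyperspaces}

A \emph{continuum} is a nonempty compact connected metric space. It is \emph{nondegenerate} if it has more than one point, and we reserve the word \emph{indecomposable} for nondegenerate continua. A continuum is \emph{hereditarily decomposable} if it has no indecomposable subcontinuum. It is \emph{Suslinian} if every family of pairwise disjoint nondegenerate subcontinua is countable.

A \emph{dendroid} is an arcwise connected continuum in which any two subcontinua have connected intersection. Dendroids are hereditarily decomposable. They are also tree-like \cite{Cook}, so they satisfy $b_1=0$. The fan $\Fan$ is a dendroid because it is a subcontinuum of the cone over the Cantor set.

For a compact metric space $X$, we let $\cC(X)$ denote the compact space of its subcontinua, with the Hausdorff metric. For $S\subseteq X$, we let $S^\varepsilon$ denote the open $\varepsilon$-neighborhood of $S$.

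A continuum is \emph{irreducible} between two points if no proper subcontinuum contains both. Any two points of a continuum lie in a subcontinuum that is irreducible between them. We use two classical theorems.

\begin{theorem}[Mazurkiewicz \cite{Maz}]\label{thm:maz}
Every compact metric space of dimension at least two contains an indecomposable continuum.
\end{theorem}

\begin{theorem}[Kuratowski {\cite[\S48]{Kur}}]\label{thm:kur}
Let $C$ be a hereditarily decomposable continuum, irreducible between distinct points $p$ and $q$. Then there is a continuous map $\varphi\colon C\to[0,1]$ with $\varphi(p)=0$ and $\varphi(q)=1$ whose fibers are connected and nowhere dense in $C$.
\end{theorem}

We call $\varphi$ a \emph{Kuratowski map}. The preimage of any interval under $\varphi$ is connected.

The first Betti number enters our arguments only through the following standard fact.

\begin{lemma}\label{lem:betti}
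Let $X$ be a compact metric space with $\dim X\le1$ and $b_1(X)=k<\infty$. Then the intersection of two subcontinua of $X$ has at most $k+1$ components.
\end{lemma}

\begin{proof}
Let $A,C\in\cC(X)$ intersect. Since $\dim X\le1$, the restriction map $\check H^1(X;\Z)\to\check H^1(A\cup C;\Z)$ is onto. By the Mayer--Vietoris sequence, the reduced zeroth cohomology of $A\cap C$ embeds in $\check H^1(A\cup C;\Z)$, so it has rank at most $k$.
\end{proof}

\subsection{Continuum-wise expansive actions}

Following \cite{KatoCW}, an action of $G$ on a compact metric space $X$ is \emph{continuum-wise expansive}, with constant $c>0$, if for every nondegenerate $C\in\cC(X)$ there is $g\in G$ with $\diam gC>c$. Expansive actions have this property.

\begin{lemma}\label{lem:uniform}
For such an action, there is a finite set $F\subseteq G$ such that every $C\in\cC(X)$ with $\diam C\ge c/3$ satisfies $\diam sC>c$ for some $s\in F$.
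\end{lemma}

\begin{proof}
The open sets $\{C\mid\diam gC>c\}$, $g\in G$, cover the compact set $\{C\mid\diam C\ge c/3\}$.
\end{proof}

We call a family $\cM\subseteq\cC(X)$ \emph{admissible} if it is closed, is $G$-invariant and contains a nondegenerate continuum. An admissible family has a member of diameter at least $c$. By compactness, the intersection of a chain of admissible families is admissible.

\subsection{Supramenable groups and binary trees}

A nonempty set $A\subseteq G$ is \emph{paradoxical} if there are a finite set $F\subseteq G$ and injections $\sigma_0,\sigma_1\colon A\to A$ with disjoint images such that $\sigma_i(g)\in Fg$ for all $g\in A$. By Tarski's theorem \cite[Chapter 9]{Wagon}, $A$ is not paradoxical if and only if there is a left-invariant finitely additive measure $\mu$, defined on all subsets of $G$ and with values in $[0,\infty]$, such that $\mu(A)=1$.

Let $W$ be the set of finite binary words, including the empty word $\emptyset$. Two words are \emph{incomparable} if neither is a prefix of the other.

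\begin{definition}
A \emph{tree} in $G$ is a family $(g_w)_{w\in W}$ in $G$ for which there is a finite set $F\subseteq G$ with $g_{wi}\in Fg_w$ for all $w\in W$ and $i\in\{0,1\}$. It is \emph{injective} if the $g_w$ are pairwise distinct.
\end{definition}

The next lemma is a variant of the characterization of supramenability by Lipschitz embeddings due to Kellerhals, Monod and R{\o}rdam \cite{KMR}.

\begin{lemma}\label{lem:tree}
Let $G$ be a group.
\begin{enumerate}
\item If $G$ is not supramenable, then it contains an injective tree.
\item If $G$ is supramenable, then for every tree $(g_w)$ and every $N\geq1$ there are $N$ pairwise incomparable words on which $w\mapsto g_w$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A$, $\sigma_0$, $\sigma_1$ be as above. The injections $\rho_i=\sigma_0\circ\sigma_i$ have disjoint images, both of which miss $\sigma_1(A)$. Choose $g_\emptyset\in\sigma_1(A)$ and set $g_{wi}=\rho_i(g_w)$. If $g_v=g_w$, then either both words are empty, or they end in the same letter, which can be cancelled. So $v=w$ by induction.

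(2) Let $n(g)$ be the number of words $w$ with $g_w=g$. We first show that $n$ is unbounded. Suppose that $n\le m$. Take a measure $\mu$ as in Tarski's theorem giving mass $1$ to $\{g_w\mid w\in W\}$, so that $1\le\int n\,d\mu\le m$. For $i\in\{0,1\}$ and $s\in F$, let $n_{i,s}(g)$ count the words $w$ with $g_w=g$ and $g_{wi}=sg$. Then
\[
\sum_{i,s}n_{i,s}(g)=2n(g)\qquad\text{and}\qquad\sum_{i,s}n_{i,s}(s^{-1}g)\le n(g),
\]
since the second sum counts the nonempty words sent to $g$. By invariance, $2\int n\,d\mu\le\int n\,d\mu$, a contradiction.

Hence some $g\in G$ is the image of at least $N(N|F|+1)$ words. Among these there are either $N$ pairwise incomparable words, and we are done, or words $w_0,\dots,w_{N|F|}$, each a proper prefix of the next. In the latter case, for $j<N|F|$ let $v_j\in\{w_j0,w_j1\}$ be the word that is not a prefix of $w_{j+1}$. The $v_j$ are pairwise incomparable and $g_{v_j}\in Fg$, so $N$ of them have the same image.
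\end{proof}

\section{Expansive actions of supramenable groups}\label{sec:supra}

In this section we prove Theorem~\ref{thm:B}. We fix a supramenable group $G$ acting continuum-wise expansively, with constant $c$, on a compact metric space $X$. We also fix a set $F$ as in Lemma~\ref{lem:uniform}.

The use of derived families in $\cC(X)$ goes back to Kato \cite{KatoSus}. The idea of finding one group element that stretches many pieces comes from \cite{LSXX}, where it rests on a comparison of growth rates. Here Lemma~\ref{lem:tree} replaces that comparison, and we keep track of the order of the pieces along an irreducible continuum. We obtain the following more precise form of Theorem~\ref{thm:B}(1).

\begin{theorem}\label{thm:indec}
Assume that $\dim X\le1$ and $b_1(X)=k<\infty$. Then, for every nondegenerate $C_0\in\cC(X)$, some Hausdorff limit of translates of $C_0$ contains an indecomposable continuum.
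\end{theorem}

\subsection{Pieces of an irreducible continuum}

Let $C\subseteq X$ be a nondegenerate hereditarily decomposable irreducible continuum, with Kuratowski map $\varphi$. For a nonempty open interval $J\subseteq(0,1)$, let $C_J$ be the closure of $\varphi^{-1}(J)$. This is a continuum.

\begin{lemma}\label{lem:split}
If $\diam gC_J>c$, then there are disjoint open intervals $J_0,J_1\subseteq J$ with $\diam gC_{J_i}>c/2$ for $i=0,1$.
\end{lemma}

\begin{proof}
Write $J=(a,b)$, and call an open interval $I\subseteq J$ large if $\diam gC_I>c/2$. Suppose that any two large intervals meet. Then some $t\in[a,b]$ lies in the closure of every large interval. For $a<s<t$ the interval $(a,s)$ is not large, so $\diam gC_{(a,t)}\le c/2$. Likewise $\diam gC_{(t,b)}\le c/2$.

The set $\varphi^{-1}(J)$ is open in $C$ and $\varphi^{-1}(t)$ is nowhere dense. Hence $C_J=C_{(a,t)}\cup C_{(t,b)}$, where one term is omitted if $t\in\{a,b\}$. Since $C_J$ is connected, $\diam gC_J\le c$, a contradiction.
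\end{proof}

\begin{lemma}\label{lem:many}
For every $N\ge1$, there are $g\in G$ and pairwise disjoint open intervals $J_1,\dots,J_N\subseteq(0,1)$ with $\diam gC_{J_i}>c$ for all $i$.
\end{lemma}

\begin{proof}
Set $J_\emptyset=(0,1)$, so that $C_{J_\emptyset}=C$, and choose $g_\emptyset$ with $\diam g_\emptyset C>c$. Suppose that $\diam g_wC_{J_w}>c$. Lemmas~\ref{lem:split} and~\ref{lem:uniform} give disjoint open intervals $J_{w0},J_{w1}\subseteq J_w$ and elements $g_{wi}\in Fg_w$ with $\diam g_{wi}C_{J_{wi}}>c$. This defines a tree in $G$, and incomparable words have disjoint intervals. Now apply Lemma~\ref{lem:tree}(2).
\end{proof}

The next lemma says that a continuum cannot visit many pieces without running through an intermediate one.

\begin{lemma}\label{lem:forced}
Assume that $\dim X\le1$ and $b_1(X)=k<\infty$. Let $J_0<J_1<\dots<J_{2k+2}$ be disjoint open subintervals of $(0,1)$. If $A\in\cC(X)$ meets $\varphi^{-1}(J_{2i})$ for all $0\le i\le k+1$, then $A$ contains $C_{J_{2i+1}}$ for some $0\le i\le k$.
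\end{lemma}

\begin{proof}
Choose $a_i\in A\cap\varphi^{-1}(J_{2i})$. By Lemma~\ref{lem:betti}, there are $i<j$ such that $a_i$ and $a_j$ lie in the same component $E$ of $A\cap C$. The set
\[
\varphi^{-1}([0,\varphi(a_i)])\ \cup\ E\ \cup\ \varphi^{-1}([\varphi(a_j),1])
\]
is a subcontinuum of $C$ containing both points of irreducibility, so it equals $C$. Therefore $\varphi^{-1}(J_{2i+1})\subseteq E\subseteq A$, and $A$ is closed.
\end{proof}

\subsection{Recurrent continua and indecomposability}

We now prove Theorem~\ref{thm:indec}. Call a family of continua \emph{hereditary} if it contains all subcontinua of its members. The subcontinua of the Hausdorff limits of translates of $C_0$ form a hereditary admissible family. By Zorn's lemma, it contains a minimal hereditary admissible family $\cM$. We assume, for a contradiction, that no member of $\cM$ is indecomposable. Every member of $\cM$ is then hereditarily decomposable.

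\begin{definition}\label{def:rec}
A continuum $D\in\cM$ is \emph{recurrent} if for every $\varepsilon>0$ there are sets $P_0,\dots,P_{k+1}$, all contained in one member of $\cM$, such that
\begin{enumerate}
\item[(R1)] $D\subseteq P_i^\varepsilon$ for every $i$;
\item[(R2)] $D\subseteq A^\varepsilon$ for every $A\in\cC(X)$ that meets all the sets $P_i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:rec}
Every member of $\cM$ is recurrent.
\end{lemma}

\begin{proof}
The recurrent continua form a hereditary family. It is closed: if $D\subseteq (D')^{\varepsilon/2}$, then sets that work for $D'$ and $\varepsilon/2$ also work for $D$ and $\varepsilon$. It is invariant because each element of $G$ acts by a uniformly continuous homeomorphism. By minimality of $\cM$, it suffices to find one nondegenerate recurrent continuum.

Choose a nondegenerate irreducible $C\in\cM$, with Kuratowski map $\varphi$. Fix $n\ge1$. Apply Lemma~\ref{lem:many} with $N$ large, and then the pigeonhole principle in the compact space $\cC(X)$. We obtain $g\in G$ and disjoint intervals $J_0<\dots<J_{2k+2}$ such that the continua $gC_{J_i}$ have diameter greater than $c$ and pairwise Hausdorff distances less than $1/n$. Put
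\[
D_n=gC_{J_0}\in\cM,\qquad P_i=g\varphi^{-1}(J_{2i})\subseteq gC\qquad(0\le i\le k+1).
\]
These sets satisfy (R1) for $D_n$ and $\varepsilon=1/n$. They also satisfy (R2), by Lemma~\ref{lem:forced} applied to $g^{-1}A$. Any limit point of $(D_n)_n$ is therefore recurrent, and it has diameter at least $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indec}]
Let $Z\subseteq X^\N$ be the set of sequences whose terms all lie in one member of $\cM$. Since $\cM$ is compact, so is $Z$. For $S\subseteq\N$ with $|S|=k+2$, $j\in\N$ and $m\ge1$, set
\[
O(S,j,m)=\{x\in Z\mid d(x_j,A)<1/m\text{ for every }A\in\cC(X)\text{ containing }\{x_i\mid i\in S\}\}.
\]
Its complement is the projection of a closed subset of $Z\times\cC(X)$, so $O(S,j,m)$ is open.

We claim that it is dense. Let $x\in Z$ have its terms in $D\in\cM$, and let $0<\varepsilon<1/(2m)$. By Lemma~\ref{lem:rec}, there are sets as in Definition~\ref{def:rec}, which we index as $(P_i)_{i\in S}$. By (R1), we can choose $x'_i$ with $d(x_i,x_i')<\varepsilon$ for every $i\in\N$, where $x'_i\in P_i$ if $i\in S$ and $x_i'\in\bigcup_{l\in S}P_l$ otherwise. Then $x'\in Z$. If a continuum $A$ contains $\{x'_i\mid i\in S\}$, then $d(x_j,A)<\varepsilon$ by (R2), so $d(x'_j,A)<1/m$. Thus $x'\in O(S,j,m)$, which proves the claim.

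The set $\{x\in Z\mid x_0\ne x_1\}$ is open and nonempty. By Baire's theorem, it contains a sequence $x$ lying in every $O(S,j,m)$. Any continuum that contains $x_i$ for $k+2$ indices $i$ then contains every term of $x$.

Inside a member of $\cM$ containing all the $x_i$, choose a minimal continuum $K$ containing all of them. Then $K\in\cM$ and $K$ is nondegenerate. If $K$ is the union of two subcontinua, one of them contains $x_i$ for infinitely many $i$. It therefore contains every term, and equals $K$. So $K$ is indecomposable, contrary to our assumption on $\cM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
Use Theorem~\ref{thm:maz} if $\dim X\ge2$, and Theorem~\ref{thm:indec} otherwise.
\end{proof}

\subsection{Uncountable families of disjoint continua}

The second part follows the scheme of \cite{KatoSus,LSXX}, again with Lemma~\ref{lem:tree} as the new input. Write $r(x,D)=\max_{y\in D}d(x,y)$. We call $\cN\subseteq\cC(X)$ \emph{divisible} if, whenever $x\in D\in\cN$ and $0<r<r(x,D)$, there is $D'\in\cN$ with $x\in D'\subseteq D$ and $r(x,D')=r$.

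\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
The family $\cC(X)$ is divisible by the boundary bumping theorem \cite[Theorem 5.4]{Nadler}. By compactness, divisibility passes to intersections of chains of closed families. So there is a minimal divisible admissible family $\cN$.

Call a subset of $\cN$ \emph{crowded} if it contains arbitrarily large finite families of pairwise disjoint continua. Let $\cN'$ be the set of members all of whose neighborhoods in $\cN$ are crowded. It is closed and invariant. A finite union of sets that are not crowded is not crowded, so every compact crowded set meets $\cN'$. We show that $\cN'$ is admissible and divisible.

Suppose that $D\in\cN$ has two points at distance greater than $c$. Divisibility at these points, with $r=c/3$, gives two disjoint members of $\cN$ inside $D$, each of diameter at least $c/3$. Using Lemma~\ref{lem:uniform} and the invariance of $\cN$, we obtain a tree $(g_w)$ and continua $D_w\in\cN$ such that $\diam g_wD_w>c$ and $D_{w0},D_{w1}$ are disjoint subsets of $D_w$. By Lemma~\ref{lem:tree}(2), the compact set $\{D\in\cN\mid\diam D\ge c\}$ is crowded. Hence $\cN'$ is admissible.

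Now let $x\in D\in\cN'$ and $0<r<r(x,D)$. For $\varepsilon>0$, consider the compact set
\[
\mathcal K_\varepsilon=\{D'\in\cN\mid D'\subseteq\overline{D^\varepsilon},\ d(x,D')\le\varepsilon,\ |r(x,D')-r|\le\varepsilon\}.
\]
Every member of $\cN$ close enough to $D$ contains a member of $\mathcal K_\varepsilon$, by divisibility at a point near $x$. So $\mathcal K_\varepsilon$ is crowded and meets $\cN'$. Letting $\varepsilon\to0$ shows that $\cN'$ is divisible.

By minimality, $\cN'=\cN$. Every nonempty open set $\mathcal U\subseteq\cN$ thus contains two disjoint continua. It therefore contains the closures of two nonempty open sets $\mathcal U_0,\mathcal U_1$ such that each member of $\overline{\mathcal U_0}$ is disjoint from each member of $\overline{\mathcal U_1}$. Iterate this, starting from $\{D\in\cN\mid\diam D>c\}$, and choose one continuum in the intersection along each infinite branch. This gives uncountably many pairwise disjoint nondegenerate continua.
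\end{proof}

\section{Expansive actions on a plane fan}\label{sec:fan}

In this section we construct the actions required for Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:fan}
Every non-supramenable group $G$ acts expansively on $\Fan$, and freely outside the vertex.
\end{theorem}

We use an injective tree to build an arc whose dyadic subarcs are stretched by the vertices of the tree. The legs of the fan are limits of translates of such arcs. To tell the legs apart, we write a full description of each leg on the descendants of each vertex. A similar use of spare room in an orbit to store information appears in the construction of finite generators (see \cite{Tserunyan}).

\subsection{Arcs associated with a tree}

Enumerate $G=\{h_0,h_1,\dots\}$. The group acts on any product $B^G$ by $(gy)(h)=y(hg)$. We let $Y=[0,1]^G$, with the coordinatewise partial order.

Define maps of $[0,1]$ by
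\[
\psi_\emptyset(t)=t,\qquad \psi_0(t)=\min(1,2t),\qquad\psi_1(t)=\max(0,2t-1),\qquad\psi_{wi}=\psi_i\circ\psi_w .
\]
If $[a,b]$ is the dyadic interval with binary address $w$, then $\psi_w$ equals $0$ on $[0,a]$, equals $1$ on $[b,1]$, and is affine in between.

By Lemma~\ref{lem:tree}(1), there is an injective tree $(g_w)$ in $G$, with associated finite set $F$. For $j\in\N$, put $g_{j,w}=g_{1^j0w}$. This gives a sequence of injective trees with pairwise disjoint images. We attach two objects to the $j$-th tree.
\begin{itemize}
\item The pattern $\tau_j\in P=(F^2\cup\{*\})^G$ is given by $\tau_j(g_{j,w})=(s_0,s_1)$, where $g_{j,wi}=s_ig_{j,w}$, and by $\tau_j=*$ outside the tree.
\item The arc $\Gamma_j=\gamma_j([0,1])\subseteq Y$ is given by $\gamma_j(t)(g_{j,w})=\psi_w(t)$, and by $\gamma_j(t)=0$ outside the tree.
\end{itemize}

\subsection{Coding along descendants}

Fix a free action of $G$ on the Cantor set $\Theta=\{0,1\}^\N$; every countable group has one (see \cite{HM}). Fix also a continuous surjection $q\colon\{0,1\}^\N\to P\times\cC(Y)$, and choose points $\beta_{j,w}$ with $q(\beta_{j,w})=(g_{j,w}\tau_j,\,g_{j,w}\Gamma_j)$.

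\begin{lemma}\label{lem:labels}
For every $j\in\N$ and $\theta\in\Theta$, there is $\ell=\ell_{j,\theta}\in\{0,1\}^G$, depending continuously on $\theta$, such that for all $w\in W$ and $k\in\N$,
\[
\ell(g_{j,w10^{3k}})=\beta_{j,w}(k),\qquad
\ell(g_{j,w10^{3k+1}})=(g_{j,w}\theta)(k),\qquad
\ell(g_{j,w10^{3k+2}})=\ell(h_kg_{j,w}).
\]
\end{lemma}

\begin{proof}
A word can be written as $w10^m$ in at most one way, and the tree is injective. So each element of $G$ occurs on the left-hand side of at most one equation. Set $\ell=0$ at the elements that occur on none. The first two equations prescribe their values directly.

Regard the third equation as an arrow from $g_{j,w10^{3k+2}}$ to $h_kg_{j,w}$. Starting from any element, follow the arrows. If the path stops, use the value at its last element; if it never stops, use $0$. All the equations then hold. As a function of $\theta$, each coordinate of $\ell$ is either constant or a fixed coordinate of a fixed translate of $\theta$, so it is continuous.
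\end{proof}

Let $\omega_{j,\theta}=(\tau_j,\Gamma_j,\theta,\ell_{j,\theta})$. Using the diagonal action, define
\[
\Omega=\overline{\{g\omega_{j,\theta}\mid g\in G,\ j\in\N,\ \theta\in\Theta\}}\subseteq P\times\cC(Y)\times\Theta\times\{0,1\}^G .
\]
Given $\omega=(\tau,\Gamma,\theta,\ell)\in\Omega$, we call $h\in G$ a \emph{node} of $\omega$ if $\tau(h)\ne*$. If $\tau(h)=(s_0,s_1)$, the \emph{children} of $h$ are $h[i]=s_ih$ for $i=0,1$. Children of nodes are nodes, since this is a closed invariant condition satisfied by each $\tau_j$. So we may define the \emph{descendants} of a node by $h[\emptyset]=h$ and $h[wi]=(h[w])[i]$.

\begin{lemma}\label{lem:props}
Every $\omega=(\tau,\Gamma,\theta,\ell)\in\Omega$ has the following properties.
\begin{enumerate}
\item The continuum $\Gamma$ is totally ordered and contains $0$.
\item If $h$ is not a node, then $y(h)=0$ for all $y\in\Gamma$. If $h$ is a node, then $y(h)=1$ for some $y\in\Gamma$.
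\item If $h$ is a node, then $y(h[w])=\psi_w(y(h))$ for all $y\in\Gamma$ and $w\in W$.
\item Let $h$ be a node and let $\omega'=(\tau',\Gamma',\theta',\ell')\in\Omega$. If $(\tau',\ell')$ agrees with $(\tau,\ell)$ at every descendant of $h$ in $\omega$, then $\omega'=\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Properties (1)--(3) hold for each $\omega_{j,\theta}$. They are preserved by translations and by limits.

For (4), we claim that every node $h$ of every $\omega\in\Omega$ satisfies
\[
(h\tau,h\Gamma)=q\big((\ell(h[10^{3k}]))_{k}\big),\qquad
h\theta=\big(\ell(h[10^{3k+1}])\big)_{k},\qquad
(h\ell)(h_k)=\ell(h[10^{3k+2}]).
\]
For $\omega_{j,\theta}$, these are the equations of Lemma~\ref{lem:labels}. They pass to translates, because $h\mapsto hg$ carries the nodes and children of $g\omega$ to those of $\omega$. They pass to limits, because $q$ is continuous and each $h[w]$ depends on finitely many coordinates of $\tau$.

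Under the hypothesis of (4), induction on the length of $w$ shows that $h[w]$ is the same element for $\omega$ and for $\omega'$. The displayed formulas then give $h\omega=h\omega'$.
\end{proof}

\subsection{The fan and its dynamics}

Write $\Gamma_\omega$ for the second coordinate of $\omega$. The set
\[
E=\{(\omega,y)\in\Omega\times Y\mid y\in\Gamma_\omega\}
\]
is compact and invariant, and it contains the closed invariant set $\Omega\times\{0\}$. Let $X$ be the compact metrizable space obtained by collapsing this set to a point $v$. Then $G$ acts on $X$. The action is free outside $v$ because it is free on $\Theta$.

\begin{proposition}\label{prop:homeo}
There is a homeomorphism from $X$ onto $\Fan$ sending $v$ to the vertex.
\end{proposition}

\begin{proof}
Let $\Omega^*$ be the set of points of $\Omega$ that have a node. It is open in $\Omega$, hence locally compact. By Lemma~\ref{lem:props}(4), it maps injectively and continuously into $P\times\{0,1\}^G$, so it is totally disconnected. It has no isolated points, since the images of the continuous injections $\theta\mapsto g\omega_{j,\theta}$ have dense union. It is not compact, since the trees are disjoint and so $\tau_j$ converges to the constant pattern $*$. Its one-point compactification is thus a Cantor set, and $\Omega^*$ is homeomorphic to $\mathbf C\setminus\{0\}$.

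Put $m(y)=\sum_k2^{-k}y(h_k)$ and $M(\omega)=\max_{y\in\Gamma_\omega}m(y)$. Both functions are continuous, and $M(\omega)>0$ exactly on $\Omega^*$, by Lemma~\ref{lem:props}(2). Since $\Gamma_\omega$ is connected, is totally ordered and contains $0$, the function $m$ maps it bijectively onto $[0,M(\omega)]$. Hence
\[
(\omega,y)\mapsto\big(\omega,\ m(y)/M(\omega)\big)
\]
is a continuous bijection from $X\setminus\{v\}$ onto $\Omega^*\times(0,1]$. Its inverse is continuous because $Y$ is compact and $E$ is closed. So $X$ and $\Fan$ are both the one-point compactification of $(\mathbf C\setminus\{0\})\times(0,1]$.
\end{proof}

\begin{proposition}\label{prop:exp}
The action of $G$ on $X$ is expansive.
\end{proposition}

\begin{proof}
Let $\Lambda=(F^2\cup\{*\})\times\{0,1\}$, and let $(e_\lambda)_{\lambda\in\Lambda}$ be the standard basis of $\R^\Lambda$. The formula $o(\omega,y)=y(1_G)\,e_{(\tau(1_G),\ell(1_G))}$ defines a continuous map $o\colon X\to\R^\Lambda$, and
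\[
o(g\omega,gy)=y(g)\,e_{(\tau(g),\ell(g))}.
\]
By uniform continuity, it suffices to show that $p=p'$ whenever $\|o(gp)-o(gp')\|_\infty<1$ for all $g\in G$.

Let such points be represented by $(\omega,y)$ and $(\omega',y')$. If $y=y'=0$, then $p=p'=v$. By symmetry, we may assume that $y\ne0$. Then $y$ is positive at some node of $\omega$. Passing repeatedly to the child with index $0$, we reach a node $h$ with $y(h)=1$, by Lemma~\ref{lem:props}(3). Consequently $y=1$ at every descendant of $h$. The bound on $o$ forces $(\tau',\ell')$ to agree with $(\tau,\ell)$ at all these descendants, so $\omega=\omega'$ by Lemma~\ref{lem:props}(4).

Both $y$ and $y'$ now lie in $\Gamma_\omega$. Suppose that $y(g)\ne y'(g)$ for some $g$, which must be a node. The interval between these two values contains a dyadic interval, say with address $w$. By Lemma~\ref{lem:props}(3), one of $y,y'$ equals $0$ at $g[w]$ and the other equals $1$. This contradicts the bound on $o$, so $y=y'$.
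\end{proof}

Propositions~\ref{prop:homeo} and~\ref{prop:exp} prove Theorem~\ref{thm:fan}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The implication $(1)\Rightarrow(2)$ is Theorem~\ref{thm:fan}. The implications $(2)\Rightarrow(3)\Rightarrow(4)$ hold because $\Fan$ is a dendroid, and dendroids are hereditarily decomposable with $b_1=0$. Finally, $(4)\Rightarrow(1)$ is Theorem~\ref{thm:B}(1).
\end{proof}

\section{An expansive $\Z^2$-action on a chainable continuum}\label{sec:chain}

Our example is the quotient of the $\times2,\times3$ action on the $6$-adic solenoid by $x\mapsto-x$. Such a quotient creates folds. The proof shows that the pairs near a fold are still separated, because no two of the three nonexpansive lines of this action (see \cite{BL}) are parallel.

Let $V=\R\times\Q_2\times\Q_3$. For $a\in V$ and $\nu\in\{\infty,2,3\}$, let $|a|_\nu$ be the usual absolute value of the corresponding coordinate, and put $\|a\|=\max_\nu|a|_\nu$. Embed $\Z[1/6]$ diagonally in $V$. Its nonzero elements have norm at least $1$, by the product formula. The group $\Sigma=V/\Z[1/6]$ is the inverse limit of $\R/\Z$ under multiplication by $6$. For $x\in\Sigma$, let $|x|$ be the least norm of a lift of $x$. A lift of norm less than $1/2$ realizes this minimum.

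Let $K=\Sigma/\{\pm1\}$, with the metric $d(\pm x,\pm y)=\min(|x-y|,|x+y|)$. The natural map from $K$ to the inverse limit of the arcs $(\R/\Z)/\{\pm1\}$ is onto by compactness. It is injective: if two points of $\Sigma$ agree up to sign in each coordinate, then one sign works for infinitely many coordinates, hence for all of them. So $K$ is a chainable continuum, namely a Knaster continuum.

For $n=(n_1,n_2)\in\Z^2$, put $u_n=2^{n_1}3^{n_2}$. Multiplication by $u_n$ defines actions of $\Z^2$ on $\Sigma$ and on $K$. Set $c=1/200$.

\begin{lemma}\label{lem:half}
Let $x,y\in\Sigma$ satisfy $\min(|u_nx|,|u_ny|)\le c$ for all $n\in\Z^2$. If $0<|x|\le c$, then $|y|\le|x|/2$.
\end{lemma}

\begin{proof}
For $t\in\R^2$ and $a\in V$, set
\[
\chi_\infty(t)=2^{t_1}3^{t_2},\qquad\chi_2(t)=2^{-t_1},\qquad\chi_3(t)=3^{-t_2},\qquad N_a(t)=\max_\nu\chi_\nu(t)|a|_\nu .
\]
Then $N_a(n)=\|u_na\|$ for $n\in\Z^2$, and $N_a(t)\le6N_a(t')$ whenever $\|t-t'\|_\infty\le1$.

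Let $a$ be the lift of $x$ with $\|a\|=|x|$. The set $\{N_a\le12c\}$ contains $0$ in its interior. It is a half-plane, a sector or a triangle, according to whether $a$ has one, two or three nonzero coordinates. Its boundary $L=\{N_a=12c\}$ is therefore connected. If $|a|_\nu\ne0$, then $\chi_\nu|a|_\nu=12c$ along one of its sides. If $|a|_\nu=0$, then $\chi_\nu$ is unbounded on $L$. This is clear when $L$ is a line, and for a sector it follows from $\chi_\infty\chi_2\chi_3=1$.

Let $S$ be the set of $n\in\Z^2$ such that the closed unit square centered at $n$ meets $L$. For $n\in S$, we have $2c\le N_a(n)\le72c<1/2$, so $|u_nx|=N_a(n)>c$. Hence $y$ has a lift $b_n$ with $\|u_nb_n\|\le c$. If $n,n'\in S$ and $\|n-n'\|_\infty\le1$, then $u_n(b_n-b_{n'})\in\Z[1/6]$ has norm at most $7c<1$, so $b_n=b_{n'}$. Since $L$ is connected, all the $b_n$ equal a single lift $b$, and $N_b\le6c$ on $L$.

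By the description of $L$, we get $|b|_\nu\le|a|_\nu/2$ if $|a|_\nu\ne0$, and $|b|_\nu=0$ otherwise. Thus $|y|\le\|b\|\le|x|/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that two distinct points $\pm\xi$ and $\pm\eta$ of $K$ stay at distance at most $c$ under $\Z^2$. Then $x=\xi-\eta$ and $y=\xi+\eta$ are both nonzero, and $\min(|u_nx|,|u_ny|)\le c$ for all $n$. Exchanging $x$ and $y$ if needed, we may assume that $|x|\le|y|$. Then $0<|x|\le c$, and Lemma~\ref{lem:half} gives $|y|\le|x|/2$, a contradiction. So the action on $K$ is expansive.
\end{proof}

\end{document}
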